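\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,algorithm,algpseudocode,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\LE}{\mathbf E}
\newcommand{\LP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\maj}[1]{\|#1\|_{\mathrm{maj}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Robust Low-Rank Hankel Matrix Completion up to the\\ Optimal Outlier Fraction $1/4$ in Polynomial Time}
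\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust Hankel matrix completion asks for a sum of $r$ exponentials, given a subset of its $n$ entries of which some are corrupted. When the outliers may sit anywhere, existing methods are guaranteed to tolerate only a fraction $\cO(1/r)$. We show that for typical frequencies the true limit is $1/4$, independently of the rank, and that it is attained in polynomial time. For every $\varepsilon>0$ there is a constant $C$ such that, for random off-grid frequencies and $n\ge(2r)^C$, the signal is stably recovered from $(2r)^C\log n$ random entries, a fraction $1/4-\varepsilon$ of which are chosen and altered by an adversary. The amplitudes are arbitrary. At the fraction $1/4$ recovery is impossible. A variant of the method tolerates a smaller constant fraction with $\cO(r\log n)$ samples.
\end{abstract}

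\section{Introduction}
A vector $x=(x_0,\dots,x_{n-1})$ defines a Hankel matrix $\mathcal Hx=[x_{i+j}]\in\C^{n_1\times n_2}$, where $n_1+n_2=n+1$. This matrix has rank at most $r$ when $x$ is a sum of $r$ damped sinusoids,
\begin{equation}\label{eq:model}
x_t=\sum_{j=1}^r c_j\,e^{2\pi i f_jt-\tau_jt/n},\qquad c_j\in\C,\quad f_j\in\T=\R/\Z,\quad 0\le\tau_j\le\tau_0 .
\end{equation}
Signals of this form are the standard model in NMR spectroscopy and array processing. The recorded data have two defects.
\begin{enumerate}
\item \emph{Missing data.} Only the entries in a set $\Omega$ are measured.
\item \emph{Outliers.} A fraction $\alpha$ of the measured entries is wrong, at unknown places and by arbitrary amounts.
\end{enumerate}
The robust Hankel completion (RHC) problem is to recover $x$, and hence $\mathcal Hx$, from
\[
y_t=x_t+w_t+\xi_t,\qquad t\in\Omega,
\]
where $w$ holds the outliers and $\xi$ is small dense noise.

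How large can $\alpha$ be? The known guarantees for outliers in arbitrary positions need $\alpha=\cO(1/r)$. In the worst case this is unavoidable, because the indicator of the multiples of $r$ has rank $r$ and can be erased by changing a fraction $1/r$ of its entries. However, the frequencies of that signal form an arithmetic progression, so it says little about typical signals. This paper determines the limit for typical frequencies and shows that computation is no obstacle to reaching it.

\subsection{Assumptions and notation}
We identify $\{0,\dots,n-1\}$ with $\Z_n$ and put $\chi_a(t)=e^{2\pi iat/n}$. Averages over $\Z_n$ and over $\Omega$ are written $\E$ and $\E_\Omega$. The distance from $f$ to the nearest integer is $|f|_\T$. The assumptions involve an integer $D\ge4$.

\begin{assumption}[Small bias]\label{a:bias}
$|\E_\Omega\chi_a|\le(2r)^{-D}$ for all $a\neq0$.
\end{assumption}
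This holds under full observation. It also holds with high probability under Bernoulli sampling at rate $p$ once $pn\gtrsim(2r)^{2D}\log n$.

\begin{assumption}[Non-resonance]\label{a:res}
We have $n\ge(2r+1)^{6D}$, and $|\sum_j\kappa_jf_j|_\T\ge n^{-1/3}$ for every $\kappa\in\Z^r$ with $0<\sum_j|\kappa_j|\le D$.
\end{assumption}
This takes the place of incoherence. For such $n$, independent uniform frequencies satisfy it with probability at least $1-2n^{-1/6}$, because there are at most $n^{1/6}$ vectors $\kappa$ and each sum is uniform on $\T$.

\begin{assumption}[$\alpha$-sparsity]\label{a:out}
At most $\alpha|\Omega|$ of the entries $w_t$, $t\in\Omega$, are nonzero, and $\E_\Omega|\xi|^2\le\delta^2$.
\end{assumption}
The positions and values of the outliers may depend on $x$, $\Omega$ and the algorithm. The other points of $\Omega$ are called inliers.

For a function $z$ on $\Z_n$ we write $\|z\|_q=(\E|z|^q)^{1/q}$ and $\hat z(a)=\E z\bar\chi_a$. Distances in $\Z_n$ are cyclic. Coefficient vectors carry the Euclidean norm $\|\cdot\|$. Constants hidden in $\lesssim$ depend only on $\tau_0$.

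A \emph{mode} $m=(c,f,\tau)$ is one term of \eqref{eq:model}. Its \emph{center} $a(m)\in\Z_n$ is the integer nearest to $nf$. A \emph{signal} is a finite list of modes, and we use the same letter for their sum. For two signals, $\dist(x,x')^2$ is the least cost of a partial matching of their modes, where an unmatched mode costs $|c|^2$ and a matched pair costs
\[
|c-c'|^2+(|c|^2+|c'|^2)\big(n^2|f-f'|_\T^2+|\tau-\tau'|^2\big).
\]
An optimal matching needs only pairs with $n^2|f-f'|_\T^2+|\tau-\tau'|^2\le1$, and we always choose one of this kind. Note that $\dist(x,0)=\|c\|$. For signals with at most $r$ modes, every entry of $\mathcal Hx-\mathcal Hx'$ is $\cO(\sqrt r\,\dist(x,x'))$.

\subsection{Related work and main contributions}
Robust-EMaC \cite{ChenChi} and atomic norm demixing \cite{FG} correct a constant fraction of outliers whose positions are random. Chen and De \cite{ChenDe} reach any fraction below $1/2$ for random positions and on-grid frequencies. They also treat adversarial outliers when the amplitudes lie on a lattice, by a method that is not computationally efficient.

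For arbitrary positions, alternating projections \cite{ZhangWang} tolerate $\alpha\lesssim1/(\mu r)$, where $\mu$ is the incoherence. The structured gradient descent of Cai, Cai and You \cite{HSGD}, which is our starting point, tolerates $\alpha\lesssim1/(\mu\max\{\kappa^{3/2}r^{3/2},\kappa^2r\})$ at condition number $\kappa$. Its preconditioned version \cite{HSNLD} converges faster but also stays below $1/r$. So does majority-rule Berlekamp--Massey decoding \cite{CKP}. Stronger uncertainty principles are known for frequency sets with little additive structure \cite{Rudin,IM,Aldahleh}. They have been used for recovery when the unstructured set is known, whereas in RHC it has to be found from the corrupted data.

The contributions of this paper are as follows.
\begin{enumerate}
\item For non-resonant frequencies, any fraction $1/4-\varepsilon$ of adversarial outliers is corrected in polynomial time (Theorem~\ref{t:main}). There is no condition on the amplitudes, and the error is proportional to the dense noise.
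\item The constant $1/4$ is optimal, even for random frequencies and unlimited computation (Proposition~\ref{p:lower}).
\item A constant fraction of adversarial outliers can be corrected from $\cO(r\log n)$ samples (Theorem~\ref{t:few}).
\end{enumerate}

Several ingredients come from elsewhere. Lemma~\ref{l:gauss} is a relative of the central limit theorem for lacunary series \cite{SZ} and of the Erd\H os--Fortet example \cite{Kac}, set in the ultraproduct language of \cite{Szegedy}. Lemma~\ref{l:group} combines an argument of Zygmund for lacunary series \cite{Zygmund} with the translation argument of Amrein and Berthier \cite{AB}. The gradient search is a boosting argument as in \cite{TTV}. The moment search adapts dimension reduction by Hermite moments \cite{DKKTZ}. Pruning uses the local-ratio method \cite{BE} and sum-of-squares bounds on hypercontractive norms \cite{Barak}.

\section{Proposed method}
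Two difficulties shape the method. First, outliers on an arithmetic progression can themselves form a low-rank Hankel matrix, so a rank constraint alone lets them into the estimate. We therefore remove additive structure from every iterate. Second, $\ell_1$ regression cannot be relied on near the threshold. For real Gaussian designs it breaks down at the fraction $0.239$ \cite{DMT}, and the adversary can corrupt almost half of the odd entries. We therefore use gradients only to locate the frequencies roughly, and then turn to higher moments.

An iteration starts from $x^{(k)}$ with $\dist(x,x^{(k)})\le\sigma_k$, generates polynomially many candidates, and selects one. To describe it, divide the data and the iterate by $\sigma_k$, so that $\sigma_k=1$.

\medskip\noindent\textbf{Admissible signals.}
Let $\cM_D$ be the set of signals with at most $r$ modes such that:
\begin{enumerate}
\item[(i)] $|\ell(f_i-f_j)|_\T\ge n^{-1/2}$ for $i\ne j$ and $1\le\ell\le D/2$;
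\item[(ii)] $|f_i-f_j-f_k+f_l|_\T\ge n^{-1/2}$ for $i\ne j$, $k\ne l$ and $(i,j)\ne(k,l)$;
\item[(iii)] the centers satisfy $\|\sum_j\gamma_j\chi_{a_j}\|_q\le4\sqrt q\,\|\gamma\|$ for all real $\gamma$ and all even $q\le D$.
\end{enumerate}
Assumption~\ref{a:res} implies $x\in\cM_D$; see the proof of Lemma~\ref{l:prune}. To make signals periodic we multiply them by the taper $\psi(t)=\Psi(t/n)$, where $\Psi(s)=e^{-1/(s(1-s))}$ and $\Psi(0)=0$. Define the norm
\[
\maj z=\max\Big\{r^{-1/2}\sum_a|\hat z(a)|,\ \max_{q\le D\text{ even}}q^{-1/2}\Big\|\sum_a|\hat z(a)|\chi_a\Big\|_q\Big\}.
\]
Lemma~\ref{l:norm} gives a constant $K_0\lesssim1$ such that $\psi(x-x^{(k)})$ lies in the convex set $\cC=\{z:\maj z\le K_0\}$.

\medskip\noindent\textbf{Guesses.}
We form a net $\cN$ of $n^{\cO(1)}$ modes. It contains a grid of mesh $1/n$ in $(c,nf,\tau)$ with $|c|\le2$. For each mode $(c',f',\tau')$ of $x^{(k)}$ with $|c'|\ge1$, it also contains a grid of mesh $1/n$ in the variables $c-c'$, $n|c'|(f-f')$ and $|c'|(\tau-\tau')$, each of modulus at most $1$. Thus every true mode $m_j$ has an approximant $\tilde m_j\in\cN$ with $\dist(m_j,\tilde m_j)\lesssim1/n$ and frequency error at most $n^{-2}$.

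A \emph{test function} is a continuous map $\Phi$ from a finite power of the Riemann sphere to the closed unit disc. Fix an enumeration of a countable family that is uniformly dense for every number of arguments. A \emph{guess} is a choice from $\Z_n$, from $\cN$, from $\{1,\dots,D\}$, from the first $D$ elements of an enumeration of $\mathbb Q(i)$, or from the first $D$ test functions. A \emph{branch} is a run of steps (a)--(d) below with at most $D$ guesses. The algorithm tries all $n^{\cO(D)}$ branches.

\medskip\noindent\textbf{Peak picking.}
The input is a function $u$ and an operator $\cA z=Az$ or $\cA z=\re(Az)$, where $A$ is a linear combination of characters. Let $\Theta\subset\T$ consist of $0$ and the points $\pm a/n$ with $\hat A(a)\ne0$. The \emph{block} of a mode $m$ with frequency $f$ is
\[
b(m)=\{a\in\Z_n:\ a/n\text{ is within }n^{-3/4}\text{ of }\pm f+\Theta\}.
\]
Let $v(m)$ be $\cA(\psi m)$ with its Fourier coefficients outside $b(m)$ set to zero.

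The routine first guesses some \emph{exceptional} modes $m\in\cN$ and subtracts their images $\cA(\psi m)$ from $u$. After that $u$ stays fixed, and the gain of $m\in\cN$ is $\|u\|_2^2-\|u-v(m)\|_2^2$. The routine repeatedly picks a mode of largest gain among those whose block is disjoint from the blocks already picked. It stops when none of these has positive gain.

\medskip\noindent\textbf{Pruning.}
The input is a weighted list and a family of forbidden subsets. Keep the $r$ heaviest items. While a forbidden set survives, subtract its smallest current weight from each of its members, and delete the members whose weight reaches zero.

To \emph{purify} a list of modes, give them the weights $|c_j|^2$ and prune the violations of (i) and (ii). Then solve, over $u_j\in[0,1]$ indexed by the survivors,
\begin{equation}\label{eq:sos}
\text{minimize }\sum_j|c_j|^2(1-u_j)\quad\text{subject to}\quad
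\max_\Lambda\Lambda\Big(\Big\|\sum_ju_j\gamma_j\chi_{a_j}\Big\|_q^q\Big)\le q^{q/2}\quad(q\le D\text{ even}).
\end{equation}
Here $\Lambda$ ranges over the linear functionals on forms of degree $q$ in the real variables $\gamma_j$ that are nonnegative on squares and satisfy $\Lambda(\|\gamma\|^q)\le1$. We allow an error $1/n$ in the objective and a factor $2^q$ in the constraints. Keep the modes with $u_j\ge1/2$.

\medskip\noindent\textbf{Generating candidates.}
Let $k_1\ge2$ be the absolute constant of Lemma~\ref{l:moments}, and put $k_0=2k_1$.

\smallskip\noindent(a) \emph{Gradient search.}
Put $Y=\psi(y-x^{(k)})$ on $\Omega$ and $z=0$. Repeat the following for a guessed number of rounds. Guess $F=\Phi(Y-z,\chi_{\theta_1},\chi_{\theta_2},\dots)$, an integer $l$ and a step size $\lambda$. Let $g$ have as Fourier coefficients the $lr$ numbers of largest modulus among $\E_\Omega F\bar\chi_a$, and zeros elsewhere. Replace $z$ by the Euclidean projection of $z+\lambda g$ onto $\cC$. A point of $\cC$ within $1/n$ of the projection is sufficient.

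\smallskip\noindent(b) \emph{Locating frequencies.}
Guess $A$ and pick peaks with $\cA=\re(A\,\cdot)$ and $u=\cA(\psi x^{(k)}+z)$. Prune the picked modes with weights $\|v(m)\|_2^2$, forbidding the support of every relation $\sum\kappa_ia(m_i)=0$ in $\Z_n$ with $0<\sum|\kappa_i|\le k_0$. Let $T$ be the set of surviving centers, or $\{1\}$ if there are none. Guess $\Theta_1\subset\Z_n$. Let $x^\flat$ consist of the modes of $x^{(k)}$ with center in $\pm T+\Theta_1$, and put $Y^\flat=\psi(y-x^\flat)$.

\smallskip\noindent(c) \emph{Moment search.}
Build a list $g_1,g_2,\dots$ of unit vectors in $V_T=\operatorname{span}\{\chi_a:a\in T\}$. A new vector is either a guessed $\chi_a$, or is obtained as follows. Guess an order $\ell\le k_1$, signs $s_2,\dots,s_\ell$, and a function $F=\re\Phi(Y^\flat,\chi_{\theta_1},\dots,g_1,\dots)$. Form the matrix with rows indexed by $(a_2,\dots,a_\ell)\in T^{\ell-1}$, columns indexed by $a_1\in T$, and entries
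\begin{equation}\label{eq:matrix}
\E_\Omega\big[F\chi_{a_1+s_2a_2+\dots+s_\ell a_\ell}\big]\ \text{ if }a_1,\dots,a_\ell\text{ are distinct},\qquad 0\ \text{ otherwise}.
\end{equation}
Take its right singular vector of a guessed index. At the end, guess a linear combination $z^\flat$ of functions $\chi_\theta g_i$ and $\chi_\theta\bar g_i$.

\smallskip\noindent(d) \emph{Extraction.}
Guess a new $A$ and pick peaks with $\cA z=Az$ and $u=A(\psi x^\flat+z^\flat)$. Purify the list of picked and exceptional modes. The result is the candidate of this branch.

\medskip\noindent\textbf{Selection and initialization.}
Both use a constant $\beta=\beta(\varepsilon,\tau_0)>0$ from Lemma~\ref{l:small}. They are given in Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{Search, prune and select}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} $y$ on $\Omega$; rank bound $r$; slack $\varepsilon$; noise level $\delta$; number of iterations $K$.
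\State Let $Q$ be the $\lceil|\Omega|/4\rceil$-th largest value of $\psi|y|$ on $\Omega$.
\State $x^{(0)}=0$, \quad $\sigma_0=(Q+\delta\sqrt{2/\varepsilon})/\beta$, \quad $k=0$
\While{$k<K$ and $\sigma_k>D\delta$}
\State Run every branch of (a)--(d) at scale $\sigma_k$.
\State Let $x^{(k+1)}$ be a candidate $x'$ with $\psi|y-x'|\le\beta\sigma_k/4$ on at least $(\frac34+\frac\varepsilon2)|\Omega|$ samples.
\State $\sigma_{k+1}=\sigma_k/2$, \quad $k=k+1$
\EndWhile
\State \textbf{Output:} $x^{\rm out}=x^{(k)}$.
\end{algorithmic}
\end{algorithm}

We count operations on real numbers and treat an SVD as a polynomial-time primitive. The projections onto $\cC$ and the program \eqref{eq:sos} are convex problems of size $n^{\cO(1)}$. The constraints in \eqref{eq:sos} are evaluated by semidefinite programs of size $r^{\cO(D)}=n^{\cO(1)}$. The ellipsoid method \cite{GLS} solves all of these to the stated accuracy in polynomial time.

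\subsection{Recovery guarantee}
The first theorem says that each iteration halves the error.

\begin{theorem}\label{t:local}
For every $\varepsilon\in(0,1/4)$ and $\tau_0\ge0$, the following holds for all sufficiently large $D$. Suppose Assumptions~\ref{a:bias}--\ref{a:out} hold with $\alpha=1/4-\varepsilon$. If
\[
x^{(k)}\in\cM_D,\qquad\dist(x,x^{(k)})\le\sigma_k,\qquad\sigma_k\ge\max\{D\delta,\ e^{-n^{1/10}}\|c\|\},
\]
then some candidate passes the test in Algorithm~\ref{alg}. Every candidate that passes lies in $\cM_D$ and is within distance $\sigma_k/2$ of $x$.
\end{theorem}
\begin{proof}See Section~\ref{s:local}.\end{proof}

The second says that the initial scale is right, however large the outliers are.

\begin{theorem}\label{t:init}
Under Assumptions~\ref{a:bias}--\ref{a:out} with $\alpha=1/4-\varepsilon$ and $D$ sufficiently large,
\[
\|c\|\le\sigma_0\le C(\varepsilon,\tau_0)(\|c\|+\delta).
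\]
\end{theorem}
\begin{proof}See Section~\ref{s:init}.\end{proof}

Together they give the main result.

\begin{theorem}\label{t:main}
For every $\varepsilon\in(0,1/4)$ and $\tau_0\ge0$ there are constants $D$ and $C$ with the following property. If Assumptions~\ref{a:bias}--\ref{a:out} hold with $\alpha=1/4-\varepsilon$, then for every $K\le n^{1/10}$, Algorithm~\ref{alg} uses at most $n^C$ operations and returns a signal with at most $r$ modes such that
\begin{equation}\label{eq:main}
\dist(x,x^{\rm out})\le C\big(2^{-K}\|c\|+\delta\big).
\end{equation}
In particular, let $n\ge(2r)^C$, let the frequencies be independent and uniform, and let each entry be observed independently with probability $p\ge(2r)^C(\log n)/n$. With probability at least $1-3n^{-1/6}$, the bound \eqref{eq:main} holds simultaneously for all amplitudes, all damping factors in $[0,\tau_0]$, and all corruptions of a fraction $1/4-\varepsilon$ of the samples.
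\end{theorem}
\begin{proof}
Theorem~\ref{t:init} gives $\sigma_k\ge2^{-k}\|c\|$, so Theorem~\ref{t:local} applies at every iteration. On exit, $\sigma_k\le\max\{2^{-K}\sigma_0,D\delta\}$. For Bernoulli sampling, Bernstein's inequality and a union bound give $\max_{a\neq0}|\E_\Omega\chi_a|\lesssim\sqrt{\log n/(pn)}$ with probability at least $1-1/n$. The probability of Assumption~\ref{a:res} was bounded above.
\end{proof}

\begin{proposition}\label{p:lower}
Let $x$ satisfy Assumption~\ref{a:res}, and let $\Omega$ be arbitrary. There are a signal $x'$ with frequencies $f_j+1/2$ and $\dist(x,x')=\sqrt2\|c\|$, and data $y$ that differ from each of $x$ and $x'$ on at most $\lceil|\Omega|/4\rceil$ samples.
\end{proposition}
\begin{proof}
Take $x'_t=\pm(-1)^tx_t$, with the sign chosen so that $x'=x$ on the parity class containing more samples. Let $y$ equal $x$ on that class and on half of the other samples, and equal $x'$ on the rest. By non-resonance, no frequency of $x'$ is within $1/n$ of a frequency of $x$, so no modes are matched.
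\end{proof}
If the $f_j$ are independent and uniform, so are the $f_j+1/2$. Hence no algorithm can satisfy the conclusion of Theorem~\ref{t:main} with $\lceil|\Omega|/4\rceil$ outliers.

Far below the threshold, the number of samples can be linear in the rank.

\begin{theorem}\label{t:few}
There are $\alpha_0>0$ and $C$, depending only on $\tau_0$, and a polynomial-time algorithm with the following property. Let $n\ge C$ and let $\Omega$ be a Bernoulli sample with $pn\ge Cr\log n$. With probability at least $0.99$, the algorithm achieves \eqref{eq:main} for all $K\le n^{1/10}$, all signals satisfying Assumption~\ref{a:res} with $D=4$, and all corruptions satisfying Assumption~\ref{a:out} with $\alpha=\alpha_0$.
\end{theorem}
\begin{proof}See Section~\ref{s:few}.\end{proof}

\begin{remark}
The constants $D$ and $\beta$ come from compactness arguments, and we have no useful bounds on them. Theorem~\ref{t:main} identifies the threshold for polynomial-time recovery, but Algorithm~\ref{alg} is not a practical solver. For this reason no numerical experiments are reported.
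\end{remark}

\section{Concluding remarks}
For non-resonant frequencies, the breakdown point of RHC is $1/4$, both with and without the restriction to polynomial time. We do not know whether it can be reached with nearly $r$ samples, or for ranks beyond a small power of $n$. Real-valued signals have frequencies in opposite pairs, so they violate Assumption~\ref{a:res} and are not covered.

\appendix
\section{Proofs of theoretical results}
Lemmas~\ref{l:small} and \ref{l:list} are proved by contradiction. We take counterexamples with $D\to\infty$, and hence $n\to\infty$, and pass to their ultraproduct. We use the basic facts of nonstandard measure theory \cite{Cutland}:
\begin{itemize}
\item transfer, overspill, and completeness of ultraproducts of Hilbert spaces;
\item a Loeb measurable set of finite measure is approximated from inside by internal sets;
\item on a probability space, the mean of an internal function with limited second moment is infinitely close to the integral of its standard part.
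\end{itemize}
Here \emph{limited} means bounded by a standard number. In the limit $D$ is unlimited, and $r\le n^{\epsilon}$ for every standard $\epsilon>0$.

Write $\LP$ and $\LE$ for the Loeb probability and expectation on $\Omega$. We identify an internal function with its standard part, which is $\infty$ where the function is unlimited. Call $z$ \emph{short} if $r^{-1/2}\sum|\hat z(a)|$ is limited, and \emph{tame} if $\maj z$ is limited. Characters are tame, and tame functions are short. Assumption~\ref{a:bias} has two consequences.
\begin{enumerate}
\item[(S1)] The averages over $\Omega$ and over $\Z_n$ of a product of a standard number of short functions are infinitely close.
\item[(S2)] The Gram matrix on $\Omega$ of at most $(2r)^D$ distinct characters has norm at most $2$.
\end{enumerate}
By (S1), even moments of short functions may be computed on either space, and we do so without comment.

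A \emph{trigonometric polynomial} is a standard finite linear combination of characters. Let $\cK$ be the $\sigma$-algebra on $\Omega$ generated by all the characters. They form an orthonormal basis of $L^2(\cK)$, and trigonometric polynomials are dense in $L^q(\cK)$ for $q<\infty$. The variable $s=t/n$ is uniform on $[0,1]$. Conditioning on $s$ is the projection onto the $\chi_a$ with $a$ limited.

Finally, consider internal nonnegative weights with limited sum, in decreasing order. By overspill they split into an internal \emph{head}, whose mass is exhausted by the standard indices, and a \emph{tail}, in which every weight is infinitesimal.

\subsection{Technical lemmas}
A \emph{piece} is a function $P=\psi m$ with $d=|c|$, or a function $P=\psi(m-m')$ for a pair in an optimal matching with cost $d^2$.

\begin{lemma}\label{l:norm}
Every piece satisfies $|\hat P(a)|\lesssim d\,(1+|a-a(m)|)^{-2}$. There is $K_0\lesssim1$ such that
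\[
\maj{\psi(x-x')}\le K_0\dist(x,x')\qquad\text{for all }x,x'\in\cM_D .
\]
Moreover, $|\widehat{\psi m}(a)|\lesssim|c|\exp(-c_0|a-a(m)|^{1/2})$ for a constant $c_0>0$.
\end{lemma}
\begin{proof}
The function $P\bar\chi_{a(m)}$ is a smooth periodic function of $t/n$ with $C^2$ norm $\lesssim d$. This gives the first bound. For a single mode the function is of Gevrey class $2$, which gives the last bound.

Split $\psi(x-x')$ into pieces. Its Fourier coefficients are dominated by those of
\[
C\sum_k(1+|k|)^{-2}\chi_k\sum_jd_j\chi_{a_j},
\]
where the centers $a_j$ come from two admissible signals and $\sum d_j^2=\dist(x,x')^2$. Even moments are monotone in nonnegative coefficients. Now apply (iii) and the bound $\sum d_j\le\sqrt{2r}\,\dist(x,x')$.
\end{proof}

The next lemma describes the errors that the algorithm meets, even though the adversary influences their frequencies.

\begin{lemma}[Conditional normality]\label{l:gauss}
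If $e$ is tame, then its conditional law given $\cK$ is almost surely a Gaussian law on $\C=\R^2$, possibly degenerate.
\end{lemma}
\begin{proof}
The head of the Fourier series of $e$, for the weights $|\hat e(a)|^2$, is $\cK$-measurable. The tail is tame. Gaussian laws are determined by the moments of their projections. It therefore suffices to take a real tame $g$ with infinitesimal Fourier coefficients and prove that
\begin{equation}\label{eq:wick}
\LE[g^k\mid\cK]=\begin{cases}(k-1)!!\,v^{k/2},&k\text{ even},\\0,&k\text{ odd},\end{cases}\qquad v=\LE[g^2\mid\cK].
\end{equation}

Give a tuple $(a_1,\dots,a_k)$ the weight $\prod|\hat g(a_i)|$, and write $W$ for total weight. Let $R^k_\theta$ be the set of $k$-tuples with sum $\theta$. Then $W(R^k_\theta)$ is a Fourier coefficient of $G^k$, where $G=\sum|\hat g(a)|\chi_a$. Since $g$ is tame, there is a standard $L$ such that
\begin{equation}\label{eq:sub}
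W(R^k_\theta)\le(L\sqrt k)^k\qquad\text{for all standard }k\text{ and all }\theta .
\end{equation}
By Parseval's identity, $\sum_\theta W(R^k_\theta)^2$ is limited. Hence the set $\Gamma$ of those $\theta$ for which some $W(R^k_\theta)$, with $k$ standard, is not infinitesimal is countable. Call a tuple \emph{irreducible} if none of its proper nonempty subsums lies in $\Gamma$.

We claim that for $k\ge3$ the irreducible tuples in $R^k_\theta$ have Loeb weight zero. Otherwise they contain an internal set $R$ of weight at least a standard $\rho>0$. Draw a tuple from $R$ with probability proportional to its weight, and consider the sum over a fixed set of $j$ positions, $0<j<k$. This sum never takes a value $\phi\in\Gamma$. It takes a value $\phi\notin\Gamma$ with probability at most $W(R^j_\phi)W(R^{k-j}_{\theta-\phi})/\rho$, which is infinitesimal. So all of its atoms are infinitesimal.

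Now draw $m$ such tuples independently, with $m$ standard. Any set of $k$ of the $km$ positions that is not one of the $m$ tuples cuts some tuple properly, so its sum equals $\theta$ only with infinitesimal probability. For a partition $\pi$ of $\{1,\dots,km\}$ into $m$ sets of size $k$, let $S_\pi$ be the set of $km$-tuples in which the $k$-subsets with sum $\theta$ are exactly the parts of $\pi$. We have shown that $W(S_\pi)\ge\rho^m/2$. The sets $S_\pi$ are disjoint subsets of $R^{km}_{m\theta}$. Thus \eqref{eq:sub} gives
\[
\frac{(km)!}{m!\,(k!)^m}\cdot\frac{\rho^m}{2}\le(L\sqrt{km})^{km}.
\]
Up to factors exponential in $m$, the two sides are $m^{(k-1)m}$ and $m^{km/2}$. Since $k-1>k/2$, the inequality fails for large $m$. This proves the claim.

The reducible tuples form a countable union of products $R^j_\phi\times R^{k-j}_{\theta-\phi}$, up to a permutation of positions. Also, every $R^1_\theta$ is null. By induction on $k$, almost every tuple in $R^k_\theta$ splits into pairs with sums in $\Gamma$. The pairing is almost everywhere unique. Indeed, fix a pairing and pair sums of positive weight. The pairs are then independent and each entry has infinitesimal atoms. So the sum of two entries from different pairs almost surely avoids the countable set $\Gamma$.

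By (S1), $\LE[g^k\bar\chi_\theta]$ is the standard part of $\sum_{R^k_\theta}\prod\hat g(a_i)$. It is therefore zero for odd $k$. For even $k$ it equals the absolutely convergent sum
\[
(k-1)!!\sum_{\phi_1+\dots+\phi_{k/2}=\theta}\ \prod_i\LE[v\bar\chi_{\phi_i}].
\]
The partial sums of the Fourier series of $v$ have coefficients dominated by those of $G^2$. They are thus bounded in every $L^q$ with $q<\infty$, and converge to $v$ there. So the last expression equals $(k-1)!!\,\LE[v^{k/2}\bar\chi_\theta]$, which proves \eqref{eq:wick}.
\end{proof}

We next show that two different admissible signals agree on at most about half of the samples. We begin on a compact group.

\begin{lemma}\label{l:group}
Let $H$ be a compact abelian group, and let $S_1,S_2$ be disjoint sets of characters. Suppose that within each $S_i$, the quotients of ordered pairs of distinct elements are distinct and have infinite order. Then a nonzero $f\in L^2(H)$ with spectrum in $S_1\cup S_2$ vanishes on a set of measure at most $1/2$.
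\end{lemma}
\begin{proof}
Suppose the zero set $Z$ has measure $1/2+2\rho$ with $\rho>0$. Take any set $Z'$ of measure at least $1/2+\rho$, and put $g=2\cdot1_{Z'}-1$. Compressed to the span of $S_i$, multiplication by $g$ equals $(\int g)I+K_i$. The Hilbert--Schmidt norm of $K_i$ is at most $1$, because the quotients are distinct. If $u=u_1+u_2$ vanishes on $Z'$ and $u_i$ has spectrum in $S_i$, then
\[
-\|u\|_2^2=\langle gu,u\rangle\ge2\rho\|u\|_2^2+\langle(K_1\oplus K_2)u,u\rangle-2\|u_1\|_2\|u_2\|_2 .
\]
Hence $\langle(K_1\oplus K_2)u,u\rangle\le-2\rho\|u\|_2^2$. Such functions $u$ therefore form a space of dimension at most $d=\lfloor1/(2\rho^2)\rfloor$.

Choose a neighborhood $U$ of $0$ such that translation by an element of $U$ changes $Z$ by measure at most $\rho/(d+1)$. Any $d+1$ translates of $f$ by elements of $U$ vanish on a common set $Z'$ as above, so they are linearly dependent. Finitely many translates of $U$ cover $H$. Thus all translates of $f$ span a finite-dimensional space, and $f$ has finite spectrum.

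Passing to a quotient, we may assume that $H$ is a finite union of cosets of a torus. Group the characters in the spectrum of $f$ by their restriction to the torus. Characters in one group have quotients of finite order, so each group has at most two members. On each coset, either $f\ne0$ almost everywhere, or the partial sum over every group vanishes. A nonzero combination of at most two characters vanishes on measure at most $1/2$. This is a contradiction.
\end{proof}

\begin{lemma}[Minimum distance]\label{l:small}
For every $\varepsilon\in(0,1/4)$ there is $\beta>0$ such that the following holds for all large $D$. Let $n\ge(2r+1)^{6D}$, let $\Omega$ satisfy Assumption~\ref{a:bias}, and let $x,x'\in\cM_D$ have $\dist(x,x')>0$. Then
\[
\#\{t\in\Omega:\ \psi|x-x'|\le\beta\dist(x,x')\}\le\big(\tfrac12+\tfrac\varepsilon2\big)|\Omega| .
\]
\end{lemma}
\begin{proof}
Take counterexamples with $\beta\to0$, $D\to\infty$ and $\dist(x,x')=1$. In the limit, $e=\psi(x-x')$ is tame and $\LP(e=0)>1/2$.

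Pair a mode of $x$ with a mode of $x'$ when their frequencies are within $R/n$, where $1\le R\le n^{1/4}$. By (i), a mode has at most one partner. Write $e=\sum_jP_j$, with one term for each pair and each unpaired mode. Let $d_j$ be the distance between the two modes of a pair, or the modulus of the amplitude of an unpaired mode, and omit terms with $d_j=0$. Then $\sum d_j^2=1$. By overspill we can choose $R$ unlimited so that the pairs whose centers are at unlimited distance have Loeb weight zero for the weights $d_j^2$.

Say that $P_j$ has type 1 if it contains a mode of $x$, and type 2 otherwise. Let $a_j$ be the center of that mode of $x$, or of the unpaired mode of $x'$, respectively. Write
\[
P_j=d_j\Psi(s)E_j(s)\chi_{a_j}.
\]
The envelopes $E_j$ are uniformly bounded. For almost every $j$, the standard part of $E_j$ is a nonzero analytic function of $s$. Indeed, by the definition of $\dist$, it is a nonzero combination of at most two distinct exponentials, or an exponential times a nonzero affine function. Split the indices $j$ into a head and a tail. The sum over the head is $\cK$-measurable, and the sum over the tail has infinitesimal Fourier coefficients.

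\emph{Case 1: the tail has positive weight.}
Let $e_1,e_2$ be the sums of the tail terms of each type, and put $v_i=\LE[|e_i|^2\mid\cK]$. Consider the cross terms $P_j\bar P_l$, $j\neq l$, in one Fourier coefficient of $|e_i|^2$. By (ii), at most one difference $a_j-a_l$ is within $\sqrt n/3$ of that frequency, and this term contributes $\cO(d_jd_l)$. By Lemma~\ref{l:norm}, the others contribute $\cO(r/n)$ in total. Both amounts are infinitesimal. Therefore $v_i$ is $\Psi(s)^2$ times the Loeb integral of $|E_j(s)|^2$ over the tail indices of type $i$. By Fubini's theorem, $v_1+v_2$ is a function of $s$ that is positive almost everywhere.

In the same way, each Fourier coefficient of $e_1\bar e_2$ at a limited frequency is $\cO(R^{-2}+r/n)$, so $\LE[e_1\bar e_2\mid s]=0$. The conditional variance $v=\LE[|e_1+e_2|^2\mid\cK]$ of $e$ thus satisfies
\[
\LE[v\mid s]=v_1+v_2,\qquad v\le2(v_1+v_2).
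\]
It follows that $\LP(v>0)\ge1/2$. By Lemma~\ref{l:gauss}, $e\ne0$ almost surely on $\{v>0\}$. This is a contradiction.

\emph{Case 2: the tail has weight zero.}
Then $e=\sum_jd_j\Psi(s)E_j(s)\chi_{a_j}$ is a countable series converging in $L^2$. By comparing mixed moments, the joint law of $\chi_1$ and the $\chi_{a_j}$ is Haar measure on the compact group defined by their integer relations. Let $H$ be the kernel of $\chi_1$ in this group. Given $s$, the law is Haar measure on a coset of $H$. A product $\prod\chi_{a_j}^{\kappa_j}$ is trivial on $H$ exactly when $\sum\kappa_ja_j$ is limited in $\Z_n$. By (i), (ii) and the choice of $R$, the characters of the two types satisfy the hypotheses of Lemma~\ref{l:group}. For almost every $s$ some coefficient of the series is nonzero. Hence $\LP(e=0\mid s)\le1/2$, again a contradiction.
\end{proof}

Apply Lemma~\ref{l:small} with $r=1$, $\Omega=\Z_n$ and $\varepsilon=1/5$. For large $n$, and any function $A$ with $|A|\ge1/2$ on at least $70\%$ of $\Z_n$, we obtain
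\begin{equation}\label{eq:two}
\|A\psi(m-m')\|_2\gtrsim\dist(m,m')\qquad\text{for all modes }m,m',\text{ including }m'=0 .
\end{equation}

\subsection{Proof of Theorem~\ref{t:init} (guaranteed initialization)}\label{s:init}
Lemma~\ref{l:norm} and Assumption~\ref{a:bias} give
\begin{equation}\label{eq:upper}
\E_\Omega|\psi(x-x')|^2\le3K_0^2\dist(x,x')^2\qquad\text{for }x'\in\cM_D .
\end{equation}
Take $x'=0$. By Chebyshev's inequality, fewer than $\varepsilon|\Omega|$ inliers have $\psi|y|>C\varepsilon^{-1/2}(\|c\|+\delta)$. There are at most $(1/4-\varepsilon)|\Omega|$ outliers, so $Q\le C\varepsilon^{-1/2}(\|c\|+\delta)$.

For the lower bound, assume $c\ne0$. By Lemma~\ref{l:small}, $\psi|x|>\beta\|c\|$ on a fraction at least $1/2-\varepsilon/2$ of $\Omega$. Remove the outliers, and the fraction at most $\varepsilon/2$ where $|\xi|>\delta\sqrt{2/\varepsilon}$. At least a quarter of $\Omega$ remains. Hence $Q\ge\beta\|c\|-\delta\sqrt{2/\varepsilon}$.\qed

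\subsection{Proof of Theorem~\ref{t:local} (local convergence)}\label{s:local}
The main work is to show that some branch produces a good candidate.

\begin{lemma}\label{l:list}
There is $C_1\lesssim1$ such that, for every small $\eta>0$ and all sufficiently large $D$, the following holds. Under the hypotheses of Theorem~\ref{t:local}, some branch outputs a candidate $x'$ with $\dist(x,x')\le C_1\eta\sigma_k$.
\end{lemma}
\begin{proof}
Normalize $\sigma_k=1$, and pass to the ultraproduct of counterexamples with $D\to\infty$. We construct a successful branch with a standard number of guesses, all of whose indices in the enumerations are standard. By transfer this is a contradiction. The constants in $\lesssim$ will not depend on $\eta$ or on the guesses.

The noise is now infinitesimal. Put $h=\psi(x-x^{(k)})\in\cC$, so that $Y=h$ almost surely on the inliers. Let $o=\LP(\text{outlier}\mid\cK)$. Since $\LE o\le1/4$, the $\cK$-measurable sets
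\[
B_1=\{o\le0.3\},\qquad B_2=\{o\le0.9\}
\]
have $\LP(B_1)\ge1/6$ and $\LP(B_2)>0.72$.

\medskip\noindent\textbf{Step 1. Step (a) learns one real projection of $h$ on $B_1$.}
For the current $z\in\cC$, put $e=h-z$, which is tame. Let $\gamma$ be the supremum of $\re\LE[\bar Fe]$ over all $F$ with $|F|\le1$ that are measurable with respect to $Y-z$ and $\cK$. The functions $F$ that can be guessed are $L^2$-dense in this class.

For a guessed $F$, (S2) gives $\|g\|_2^2\le2$, so the discarded coefficients have modulus at most $\sqrt{2/(lr)}$. Since $\sum|\hat e(a)|\le2K_0\sqrt r$,
\[
\re\E[\bar ge]\ge\re\E_\Omega[\bar Fe]-2K_0\sqrt{2/l}.
\]
If $\gamma>0$, suitable guesses make this at least $\gamma/2$. Projection onto $\cC$ does not increase the distance to $h$. With $\lambda$ close to $\gamma/4$, the round therefore lowers $\|e\|_2^2$ by at least $\gamma^2/9$. Initially $\|e\|_2^2\le2K_0^2$. So after a standard number of rounds we have $\gamma\le\eta^3$.

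By Lemma~\ref{l:gauss}, $e$ is conditionally Gaussian given $\cK$. Let $M$ be its conditional mean, $\Sigma$ its $2\times2$ conditional covariance, and $\varsigma^2$ the smaller eigenvalue of $\Sigma$. Write $\operatorname{sgn}u=u/|u|$, with value $0$ at $0$ and $\infty$. The test $\operatorname{sgn}M$ shows that $\LE|M|\le\gamma$. On $B_1\cap\{\varsigma>0\}$ define
\[
G=\Sigma^{-1/2}(e-M),\qquad F_1=\varsigma\,\Sigma^{-1/2}\operatorname{sgn}\big(\Sigma^{-1/2}(Y-z-M)\big),
\]
and put $F_1=0$ elsewhere. Then $|F_1|\le1$. On this set, $\re\bar F_1(e-M)$ equals $\varsigma|G|$ at the inliers and is at least $-\varsigma|G|$ at the outliers.

Given $\cK$, the variable $X=|G|/\sqrt2$ has tail $e^{-u^2}$ and mean $\sqrt\pi/2>0.886$. The outliers contribute at most
\[
0.3+\LE[(X-1)_+\mid\cK]=0.3+\int_1^\infty e^{-u^2}du<0.44
\]
to this mean. Testing with $(F_1-\LE[F_1\mid\cK])/2$ gives
\[
2\gamma\ge\re\LE[\bar F_1(e-M)]\ge0.006\,\LE[\varsigma1_{B_1}].
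\]
Let $A_*$ be $1_{B_1}$ times the conjugate of a measurably chosen unit eigenvector for $\varsigma^2$. Then $\LE|\re(A_*e)|\lesssim\gamma$. Since $\|e\|_4\lesssim1$, interpolation bounds the $L^2$ norm of $\re(A_*e)$ by $\cO(\eta)$. Guess a trigonometric polynomial $A$ close enough to $A_*$ in $L^4$. As $\LP(B_1)\ge1/6$, we get
\begin{equation}\label{eq:step1}
\|\re(A(h-z))\|_2\lesssim\eta,\qquad\|A\psi\|_2\gtrsim1 .
\end{equation}

\medskip\noindent\textbf{Step 2. Step (b) locates the frequencies up to reflection and finitely many shifts.}
Let $\Xi$ be the finite set of sums of $6k_0$ elements of $\Theta$. By Assumption~\ref{a:res}, each point of $\Xi$ is within $n^{-1/2}$ of $\sum\kappa_jf_j$ for at most one $\kappa$ with $\sum|\kappa_j|\le k_0$. Call the indices in the supports of these vectors $\kappa$ \emph{exceptional}, and the others \emph{regular}. The number of exceptional indices is standard, and we guess their approximants $\tilde m_j$.

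For distinct regular $j,l$, the numbers $2f_j$ and $f_j\pm f_l$ are more than $n^{-1/2}$ away from $\Xi$. So the regular $\tilde m_j$ satisfy the disjointness hypothesis of Lemma~\ref{l:peaks}. Lemma~\ref{l:norm} gives
\[
\|\cA(\psi m)-v(m)\|_2\le|c|e^{-n^{1/9}},
\]
and amplitudes in $\cN$ are $\cO(e^{n^{1/10}})$. Truncating to blocks and replacing $m_j$ by $\tilde m_j$ thus cause an infinitesimal total error. By \eqref{eq:step1}, after the exceptional modes are subtracted,
\[
u=\sum_{j\text{ regular}}v(\tilde m_j)+\nu,\qquad\|\nu\|_2\lesssim\eta .
\]
Let $m_j'$ be the picked modes, possibly zero, given by Lemma~\ref{l:peaks}.

Suppose the block of a mode $m=(c,f,\tau)$ meets that of a regular $\tilde m_j$. Then $2f$ is at distance at least $n^{-1/2}/2$ from $\Theta+\Theta$, so $\E(A\psi m)^2$ is infinitesimal relative to $|c|^2$. Together with \eqref{eq:step1}, this gives $\|v(m)\|_2\gtrsim|c|$.

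Call a regular $j$ \emph{located} if $\|v(\tilde m_j)-v(m'_j)\|_2<\|v(\tilde m_j)\|_2/2$. For a located $j$, the inner product of these two functions is $\gtrsim|\tilde c_j||c_j'|$. By the decay in Lemma~\ref{l:norm}, $f'_j$ is then within $R/n$ of $\pm f_j+\Theta+\Theta$, for a standard $R$ depending only on $A$. A forbidden relation among the centers of the located $m_j'$ would therefore make the indices involved exceptional. So there is no such relation.

By Lemma~\ref{l:peaks}, all other picked modes have total weight $\lesssim\eta^2$, and the regular indices that are not located have $\sum|c_j|^2\lesssim\eta^2$. Call $j$ \emph{covered} if it is exceptional, or if it is located and $m'_j$ survives the pruning. Lemma~\ref{l:prune}(a) gives
\begin{equation}\label{eq:uncovered}
\sum_{j\text{ not covered}}|c_j|^2\lesssim\eta^2 .
\end{equation}
Guess a standard finite $\Theta_1$ such that $\pm T+\Theta_1$ contains every point within distance $2$ of the center of a covered mode.

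Put $h^\flat=\psi(x-x^\flat)$, and restrict an optimal matching between $x$ and $x^{(k)}$ to $x^\flat$. A true mode that loses its partner is not covered. So $h^\flat$ is a sum of pieces centered in $\pm T+\Theta_1$, of total cost at most $1$, and of uncovered true modes. Enlarge $\Theta_1$ to $\Theta_2=\Theta_1+\{a:|a|\le1/\eta\}$, and split the spectrum of $h^\flat$ along the set $\pm T+\Theta_2$. Lemma~\ref{l:norm} and \eqref{eq:uncovered} yield
\begin{equation}\label{eq:module}
h^\flat=\sum_{\theta\in\Theta_2}\chi_\theta\,(\varphi_\theta+\bar\varphi'_\theta)+\rho,\qquad\varphi_\theta,\varphi_\theta'\in V_T,\qquad\|\rho\|_2\lesssim\eta,
\end{equation}
where all the functions are tame.

\medskip\noindent\textbf{Step 3. Step (c) learns $h^\flat$ on $B_2$.}
Work in the Hilbert space of limited vectors of $V_T$ modulo infinitesimal ones. These vectors are short, so the space embeds isometrically in $L^2(\LP)$. They have finite moments up to order $k_0$, because $T$ has no relation of length at most $k_0$.

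Let $V$ be the closed span of all vectors that step (c) can produce with a standard number of guesses. Any finitely many of these vectors can be produced in a single branch, by concatenation. Let $\cF$ be the $\sigma$-algebra generated by $Y^\flat$, $\cK$ and $V$.

Take $\varphi\perp V$. Its coefficients are infinitesimal, since $V$ contains every $\chi_a$ with $a\in T$. Put $X_a=\re(\hat\varphi(a)\chi_a)$. For $\ell\le k_1$, let $S_\ell$ be the $\ell$-th elementary symmetric polynomial in the $X_a$. The first power sum of the $X_a$ is $\re\varphi$. The second is
\[
\tfrac12\|\varphi\|_2^2+\tfrac12\re\sum_a\hat\varphi(a)^2\chi_{2a},
\]
whose last term has infinitesimal $L^2$ norm. The higher power sums are uniformly infinitesimal. By Newton's identities, $\ell!\,S_\ell=H_\ell(\re\varphi)$ almost surely, where $H_\ell$ is the monic Hermite polynomial for the variance $\|\varphi\|_2^2/2$.

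For a guessed $F$, the mean $\E_\Omega FS_\ell$ is a finite combination of multilinear forms in $\hat\varphi$ and its conjugate, with coefficients \eqref{eq:matrix} or their conjugates. Each frequency occurs at most $\ell!$ times in such a matrix. By (S2), its squared Frobenius norm is at most $2\,\ell!$. For every standard $l$, the vector $\varphi$ is orthogonal to its first $l$ right singular vectors. Each form is therefore at most $\sqrt{2\,\ell!/l}\,\|\varphi\|_2^\ell$ up to an infinitesimal, and so is infinitesimal. Since $S_\ell$ has limited second moment, and the guessed $F$ span a dense subspace of $L^2(\cF)$, we obtain
\[
\LE[H_\ell(\re\varphi)\mid\cF]=0\qquad(1\le\ell\le k_1).
\]
By polarization, the real and imaginary parts of finitely many vectors in $V^\perp$ have, given $\cF$, the same moments up to order $k_1$ as a fixed centered Gaussian vector.

Split each $\varphi_\theta$ and $\varphi'_\theta$ in \eqref{eq:module} along $V\oplus V^\perp$. This gives $h^\flat=z_*+e_*+\rho$, where $z_*$ is $\cF$-measurable. Up to order $k_1$, the moments of $e_*$ given $\cF$ are those of a centered Gaussian with $\cK$-measurable covariance. Let $v$ be the larger eigenvalue of this covariance. The variable $Y^\flat-z_*$ is $\cF$-measurable, so Lemma~\ref{l:moments} gives, on $\{v>0\}$,
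\[
\LP\big(|e_*-(Y^\flat-z_*)|\le b_1\sqrt v\ \big|\ \cK\big)\le0.05 .
\]
On the inliers, $e_*-(Y^\flat-z_*)=-\rho$. On $B_2$, the inliers have conditional probability at least $0.1$. Hence $\LE[|\rho|^2\mid\cK]\ge0.05\,b_1^2v$ on $B_2$, and $\LE[1_{B_2}|e_*|^2]\lesssim\eta^2$.

Guess $z^\flat$ within $\eta$ of $z_*$ in $L^2$. The function $h^\flat-z^\flat$ has finite fourth moment. So we can guess a trigonometric polynomial $A$ close enough to $1_{B_2}$ in $L^4$ that
\begin{equation}\label{eq:step3}
\|A(h^\flat-z^\flat)\|_2\lesssim\eta,\qquad|A|\ge\tfrac12\ \text{ on at least }70\%\text{ of }\Z_n .
\end{equation}
For the second property we used that, by (S1), $A$ has the same law on $\Omega$ and on $\Z_n$.

\medskip\noindent\textbf{Step 4. Step (d) recovers the modes.}
Define the exceptional indices for the new $A$ as in Step 2, and guess their approximants. By \eqref{eq:step3}, Lemma~\ref{l:peaks} again applies with $\|\nu\|_2\lesssim\eta$. Inequality \eqref{eq:two} turns its conclusions into
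\[
\sum_{j\text{ regular}}\dist(m_j,m'_j)^2+\sum_{\text{other picked modes}}|c|^2\lesssim\eta^2 .
\]
So the list of picked and exceptional modes is within distance $\cO(\eta)$ of $x$. By Lemma~\ref{l:prune}(b), the same holds after purification.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Take $\beta$ from Lemma~\ref{l:small}. Choose $\eta$ with $192K_0^2C_1^2\eta^2/\beta^2\le\varepsilon/4$. Then take $D$ large enough for Lemmas~\ref{l:small} and \ref{l:list} and for $64/(\beta D)^2\le\varepsilon/4$. By Chebyshev's inequality, $|\xi|>\beta\sigma_k/8$ on a fraction at most $\varepsilon/4$ of $\Omega$.

By \eqref{eq:upper}, the candidate of Lemma~\ref{l:list} has $\psi|x-x'|>\beta\sigma_k/8$ on a fraction at most $\varepsilon/4$. It therefore satisfies $\psi|y-x'|\le\beta\sigma_k/4$ on a fraction at least $3/4+\varepsilon/2$, and passes the test.

Conversely, let $x'$ pass the test. By Lemma~\ref{l:prune}(b), $x'\in\cM_D$. After removing the outliers and the noisy samples, we see that $\psi|x-x'|\le3\beta\sigma_k/8$ on a fraction at least
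\[
\big(\tfrac34+\tfrac\varepsilon2\big)-\big(\tfrac14-\varepsilon\big)-\tfrac\varepsilon4>\tfrac12+\tfrac\varepsilon2 .
\]
Lemma~\ref{l:small} forces $\dist(x,x')\le3\sigma_k/8$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:few} (few samples)}\label{s:few}
Take $D=4$ and write $\E'=(pn)^{-1}\sum_{t\in\Omega}$. Let $\phi:\C\to\R$ be $1$-Lipschitz with $\phi(0)=0$. Symmetrization, the vector contraction inequality \cite{Maurer}, and the bound on the maximum of $n$ subgaussian variables show that
\[
\sup_{e\in2\cC}|\E'\phi(e)-\E\phi(e)|
\]
has expectation $\lesssim\sqrt{r\log n/(pn)}$. Here only $\sum|\hat e(a)|\le2K_0\sqrt r$ is used. For $C$ large, with probability $0.99$ we have $|\Omega|\le2pn$, and the supremum is at most $\sqrt{\alpha_0}$ for both $\phi(u)=|u|$ and $\phi(u)=(|u|-\alpha_0^{-1/2})_+$. On this event, all $e\in2\cC$ and all $S\subset\Omega$ with $|S|\le2\alpha_0|\Omega|$ satisfy
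\begin{equation}\label{eq:trim}
\E'|e|1_S\le4\sqrt{\alpha_0}+\sqrt{\alpha_0}\,\|e\|_2^2+\sqrt{\alpha_0}\lesssim\sqrt{\alpha_0}.
\end{equation}

To initialize, let $Q$ be $\E'\psi|y|$ with its $\lfloor\alpha_0|\Omega|\rfloor$ largest terms removed. Separation and Lemma~\ref{l:norm} give $\|\psi x\|_2\gtrsim\|c\|$ and $\|\psi x\|_4\lesssim\|c\|$, so $\|\psi x\|_1\asymp\|c\|$. For small $\alpha_0$, \eqref{eq:trim} now gives $Q+\delta\asymp\|c\|+\delta$. Take $\sigma_0$ to be a large constant times $Q+\delta$.

Iterate while $k<K$ and $\sigma_k>\delta/\sqrt{\alpha_0}$, and normalize $\sigma_k=1$. Let $z\in\cC$ minimize $\E'|Y-z|$ up to $1/n$, and put $e=h-z$. Comparing $z$ with $h$, with $S$ the set of outliers, gives
\[
\E'|e|\le2\E'|e|1_S+2\E'|\xi|+1/n\lesssim\sqrt{\alpha_0}.
\]
Hence $\|e\|_1\lesssim\sqrt{\alpha_0}$, and $\|e\|_2\lesssim\alpha_0^{1/6}$ because $\|e\|_4\lesssim1$. Run step (d) with $A=1$, $u=\psi x^{(k)}+z$ and no exceptional modes. Assumption~\ref{a:res} gives the disjointness needed in Lemma~\ref{l:peaks}, and the truncation and net errors tend to $0$ as $n\to\infty$. As in Step 4, the output lies in $\cM_4$ and is within $\cO(\alpha_0^{1/6})$ of $x$. For small $\alpha_0$ this is at most $1/2$. Induction gives \eqref{eq:main}.\qed

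\section{Supporting lemmas}
\begin{lemma}[Peak picking]\label{l:peaks}
Let $u=\sum_jv(\tilde m_j)+\nu$ with $\tilde m_j\in\cN$. Let $U_j$ be the union of all blocks that meet $b(\tilde m_j)$, and suppose the sets $U_j$ are disjoint. Let $m'_j$ be the first picked mode whose block meets $b(\tilde m_j)$, or zero if there is none. Then
\[
\sum_j\|v(\tilde m_j)-v(m'_j)\|_2^2\le4\|\nu\|_2^2,\qquad\sum_{\text{other picked }m}\|v(m)\|_2^2\le36\|\nu\|_2^2 .
\]
\end{lemma}
\begin{proof}
The mode $\tilde m_j$ was available when $m'_j$ was picked, or at termination if none was picked. So the gain of $m'_j$ is at least that of $\tilde m_j$. Let $\nu_j$ be the part of $\nu$ with spectrum in $U_j$. Comparing the two gains gives
\[
\|v(\tilde m_j)+\nu_j-v(m'_j)\|_2\le\|\nu_j\|_2 .
\]
This proves the first bound, and hence $\|u-\sum_jv(m'_j)\|_2\le3\|\nu\|_2$. Any other picked $m$ has positive gain, so $\|v(m)\|_2$ is at most twice the norm of the part of $u$ with spectrum in $b(m)$. These blocks are disjoint from one another and from the spectrum of $\sum_jv(m'_j)$. The second bound follows.
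\end{proof}

\begin{lemma}[Pruning]\label{l:prune}
(a) Suppose that forbidden sets have at most $k$ items. Suppose that at most $r$ items are designated good, that they contain no forbidden set, and that the other items have total weight $W$. Then pruning discards good items of total weight at most $(k+1)W$.

(b) Purification of any list $L$ returns some $x'\in\cM_D$. If $x$ satisfies Assumption~\ref{a:res}, then $\dist(x,x')\lesssim\dist(x,L)+n^{-1/2}$.
\end{lemma}
\begin{proof}
(a) Each good item lost in keeping the $r$ heaviest can be charged to a different retained bad item that is at least as heavy. This costs at most $W$. Each later subtraction affects a bad item and at most $k$ items in all. So the total subtracted is at most $kW$.

(b) The constraints in \eqref{eq:sos} are convex in $u$. Indeed, for real linear forms $P,P'$ in $\gamma$ that depend linearly on $u$, every second directional derivative of $(P^2+P'^2)^{q/2}$ in $u$ is a sum of squares in $\gamma$. Evaluation at a unit vector is an allowed $\Lambda$, and the retained $u_j$ are at least $1/2$. So the output satisfies (iii), and it lies in $\cM_D$.

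Call a mode of $L$ good if it is matched in an optimal matching with $x$. The other modes have total weight $W\le\dist(x,L)^2$. Good frequencies are within $1/n$ of distinct true frequencies. By Assumption~\ref{a:res}, they satisfy (i) and (ii), and their centers have no relation of length at most $D$. For any set of good modes and any even $q\le D$, it follows that
\[
\Big\|\sum_j\gamma_j\chi_{a_j}\Big\|_q^q=\sum_{|\kappa|=q/2}\binom{q/2}{\kappa}^2\gamma^{2\kappa}\le(q/2)!\,\|\gamma\|^q,
\]
where $\kappa$ runs over multi-indices, and the difference of the two sides is a sum of squares. In particular $x\in\cM_D$. The indicator of the surviving good modes is feasible in \eqref{eq:sos}, with value at most $W$. The last step therefore deletes weight at most $2W+2/n$. Together with (a), the lost good modes have weight $\cO(W+1/n)$. Finally, a true mode that loses a partner of amplitude $c'$ costs $|c_j|^2\le2|c'|^2+2|c_j-c'|^2$.
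\end{proof}

\begin{lemma}\label{l:moments}
There are absolute constants $k_1\ge2$ and $b_1>0$ with the following property. If a real random variable $X$ has the same first $k_1$ moments as a standard Gaussian, then $\Pr(|X-u|\le b_1)\le0.05$ for every $u\in\R$.
\end{lemma}
\begin{proof}
Otherwise take counterexamples with $k_1\to\infty$ and $b_1\to0$. By the method of moments they converge in law to a standard Gaussian. Its distribution function is uniformly continuous, and the distribution functions converge to it uniformly. This is a contradiction.
\end{proof}

\end{document}
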